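\documentclass[11pt,oneside]{amsbook}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fr}{\mathfrak F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The Complex Dimensions of Planar Self-Similar Sets\\ and of the Devil's Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
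Lapidus, Radunovi\'c and \v Zubrini\'c conjectured that the real parts of the complex
dimensions of a nonlattice self-similar set are dense in intervals, as are the real parts of
the roots of its Moran equation. The difficulty is that a root need not be a pole of the zeta
function. We consider strongly separated self-similar sets in the plane with a finite rotation
group. For every nonlattice set of this kind, we prove density in an interval ending at the
dimension. In the generic nonlattice case, we prove that the real parts of the poles and of the
roots have the same closure.

We also settle two further conjectures of the same authors. All the expected principal complex
dimensions of the Cantor dust are present. The complex dimensions of the devil's staircase are
exactly $1$ and $\log_32+2\pi ik/\log3$, $k\in\Z$. The expected dimension $0$ does not occur,
because the line $\re s=1+\log_32-\log_23=0.0459\ldots$ is a natural boundary. Thus the devil's
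staircase is a hyperfractal.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

In the theory of complex dimensions, a set is called fractal when its zeta function has a
nonreal pole or a natural boundary. To apply this definition, one has to prove that a candidate
singularity is really there. This is easy when the zeta function has a closed form, but there is
usually no such form in the plane.

In this work, we obtain the singularities of the zeta function from the places where the area of
the $t$-neighborhood fails to be a smooth function of $t$. For self-similar sets, these are the
radii at which two parts of the neighborhood meet. For staircases, they come from the steps.

\chapter{Introduction}

\section{From possible to actual complex dimensions}

\subsection{Fractal strings}
The complex dimensions of a self-similar string with ratios $r_1,\dots,r_J$ are found among the
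roots of the \emph{Moran equation}
\begin{equation}\label{moran}
f(s):=1-\sum_{j=1}^Jr_j^s=0 .
\end{equation}
Lapidus and van Frankenhuijsen studied these roots in detail \cite[Chapters 2 and 3]{LvF}. In
the lattice case, the roots lie on finitely many vertical lines. For the nonlattice case, they
conjectured that the real parts are dense in an interval. Mora, Sepulcre and Vidal \cite{MSV}
proved a generic form of that conjecture and showed that gaps can occur in general.

\subsection{Fractal sprays}
For self-similar sprays and tilings, the zeta function is a quotient with denominator $f$; see
\cite{LP} and \cite[\S4.3]{RFD}. If the generator is simple enough, the numerator can be written
down and cancellations can be checked by hand.

\subsection{Compact sets}
Lapidus, Radunovi\'c and \v Zubrini\'c defined complex dimensions for arbitrary compact sets
\cite{RFD,FZF}. For self-similar sets, scaling arguments again show that the poles are
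\emph{among} the roots of \eqref{moran}, in a suitable half-plane; see Hoffer \cite{Hof}. The
numerator is now an integral that one cannot evaluate.

The results in the opposite direction that we know of concern the critical line in the lattice
case, where they take the form of Minkowski nonmeasurability. This was proved on the line
\cite{Fal,KW}, for pluriphase generators \cite{KPW}, and recently for regular $n$-flake dusts
\cite{FL}. In the last paper, Freiberg and Lippold use the failure of the tube function to be
twice differentiable. Our starting point is of the same kind.

\section{Fractal zeta functions and three conjectures}

For a compact set $A\subset\R^2$, let $A_t:=\{x:d(x,A)<t\}$ and $V_A(t):=|A_t|$.

\begin{defn}[\cite{RFD}]
Fix $\delta>0$. The \emph{distance} and \emph{tube zeta functions} of $A$ are given for large
$\re s$ by
\[
\zeta_A(s):=\int_{A_\delta}d(x,A)^{s-2}\dd x,\qquad
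\tilde\zeta_A(s):=\int_0^\delta t^{s-3}V_A(t)\dd t .
\]
The poles of the continuation of $\zeta_A$ are the \emph{complex dimensions} of $A$. The set $A$
is \emph{fractal in dimension} $\sigma$ if it has a nonreal complex dimension of real part
$\sigma$. It is \emph{hyperfractal} if $\zeta_A$ has a natural boundary along a screen, for
example along a vertical line.
\end{defn}

The two functions satisfy
\begin{equation}\label{feq}
\zeta_A(s)=\delta^{s-2}V_A(\delta)+(2-s)\tilde\zeta_A(s),
\end{equation}
and a change of $\delta$ alters each by an entire function \cite[\S2.4]{RFD}. We write $\Fr(A)$
for the set of all $\sigma$ such that $A$ is fractal in dimension $\sigma$.

The memoir \cite{RFD} leaves the following conjectures open.
\medskip

(I) \cite[\S5.1]{RFD}. Under suitable mild hypotheses, a self-similar set $F$ with the open set
condition behaves like a self-similar spray. That is, $\Fr(F)$ is finite and nonempty in the
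lattice case, and dense in finitely many intervals in the nonlattice case.
\medskip

(II) \cite[\S3.2]{RFD}. Every point of $\log_34+\frac{2\pi i}{\log3}\Z$ is a complex dimension of
the Cantor dust.
\medskip

(III) \cite[\S5.2]{RFD}. The set of complex dimensions of the devil's staircase is
$\{0,1\}\cup(\log_32+\frac{2\pi i}{\log3}\Z)$.
\medskip

Apart from the point $0$, conjecture (III) goes back to \cite[\S12.1.2]{LvF}. It is a test case
for the theory. The staircase is a rectifiable curve, so Mandelbrot's definition of a fractal
excludes it, to his stated regret \cite[p.~82]{Man}.

\section{Overview of the main results}

{\bf Overview of Chapter \ref{ch2}.} The second derivative of a planar tube function gives rise
to a positive measure. Proposition \ref{necks} describes the singularities of this measure for
strongly separated self-similar sets with a finite rotation group.
\medskip

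{\bf Overview of Chapter \ref{ch3}.} The main result is Theorem \ref{main}, which treats
conjecture (I) for these sets. In the nonlattice case, $\Fr(F)$ is dense in an interval ending at
$\dim_BF$. In the generic nonlattice case, its closure is the closure of the real parts of all the
roots of \eqref{moran}. The proof sums the unknown numerator over the roots in a strip. If it
vanished at all of them, a nonzero polynomial with nonnegative coefficients would vanish at a
point with positive coordinates. Theorem \ref{dust} proves conjecture (II).
\medskip

{\bf Overview of Chapter \ref{ch4}.} Theorem \ref{transfer} concerns the staircase of any Ahlfors
regular measure of dimension $D\in(0,1)$. In the half-plane $\{\re s>1+D-1/D\}$, and apart from
$0$ and $1$, its complex dimensions are exactly those of the fractal string formed by its steps.
Theorem \ref{boundary} shows that this half-plane is optimal. For the generalized Cantor sets, its
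edge is a natural boundary if and only if $D$ is irrational. This settles conjecture (III); see
Corollary \ref{devil}.
\medskip

{\bf Overview of Chapter \ref{ch5}.} We draw the consequences for the notion of fractality and
state which cases of conjecture (I) remain open.

\section{Notation}

The letters $c$ and $C$ denote positive constants which may change from line to line. We put
$x_+:=\max\{x,0\}$, and we read $x_+^{-1/2}$ as $0$ for $x\le0$. For $z\in(\C\setminus\{0\})^d$
and $k\in\Z^d$, we write $z^k:=\prod_iz_i^{k_i}$. The exponential of a vector is taken
coordinatewise.

Throughout Chapters \ref{ch2} and \ref{ch3}, $F\subset\R^2$ is the attractor of $J\ge2$
contracting similitudes $S_j$, with ratios $r_j$ and orthogonal parts $O_j$. We assume that
\begin{equation}\label{hyp}
\text{the sets $S_jF$ are pairwise disjoint, and the $O_j$ generate a finite group $\mathcal G$.}
\end{equation}
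The second condition holds, for instance, for homotheties. For a finite word $w$, we use the usual
notation $S_w$, $r_w$, $O_w$, and we call $F_w:=S_wF$ a \emph{cylinder}. Cylinders are relatively
open in $F$. In these two chapters, $D=\dim_BF$ is the unique real root of \eqref{moran}.

\chapter{Basic properties of planar tube functions}\label{ch2}

\section{Corners}

For a nonempty compact set $A\subset\R^2$, we consider the distribution
\[
E_A:=-t\,(V_A'/t)'=V_A'/t-V_A''\qquad\text{on }(0,\infty).
\]

\begin{defn}
Let $X\subset\R^2$ be finite. A \emph{corner} of $X$ at level $t$ is a point $x$ with $d(x,X)=t$
that has exactly two nearest points $p,q\in X$, where $h:=|p-q|/2<t$. Its \emph{weight} is
$T(x):=h/\sqrt{t^2-h^2}$.
\end{defn}

Part (a) of the next lemma is a form of the classical formula for the variation of the length of
parallel curves. The positivity in part (c) is due to Kneser and Stach\'o \cite{Kne,Sta}.

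\begin{lemma}\label{corners}
\textup{(a)} If $X$ is finite, then $E_X$ is the function $t\mapsto2\sum_xT(x)$, where $x$ runs
over the corners at level $t$.

\textup{(b)} The corners at level $t$ of weight at most $\Lambda$ have total weight at most
$(1+\Lambda^2)V_X(t)/t^2$.

\textup{(c)} If finite sets $X_n\subset A$ increase to a dense subset of $A$, then $E_A$ is a
positive Radon measure, and $E_{X_n}\to E_A$ vaguely.
\end{lemma}

\begin{proof}
(a) Use polar coordinates in the Voronoi cell of each $p\in X$. This shows that $V_X'(t)/t$ is the
total angle of the arcs of the circles $\partial B_t(p)$ that lie in their respective cells. This
angle is continuous and nonincreasing in $t$. Except for finitely many $t$, the endpoints of the
arcs are the corners. Each corner is an endpoint of two arcs, and each of these recedes at the
angular speed $\frac{\mathrm d}{\mathrm dt}\arccos(h/t)=T/t$.

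(b) The triangle spanned by a corner $x$ and its two nearest points lies in $\overline{X_t}$ and
has area $t^2T/(1+T^2)$. If $x'$ is another corner at level $t$, the vertices of this triangle are
at least as close to $x$ as to $x'$. Hence the triangles have disjoint interiors.

(c) We have $V_{X_n}\to V_A$ pointwise and locally boundedly, hence in the sense of distributions.
A limit of positive distributions is a positive measure.
\end{proof}

\section{Necks of self-similar sets}

The following fact is well known, and we include its short proof.

\begin{lemma}
The convex hull of $F$ is a polygon, possibly a segment.
\end{lemma}

\begin{proof}
For each unit vector $\eta$, choose $j(\eta)$ such that the maximum of $\ip\cdot\eta$ on $F$ is
attained in $F_{j(\eta)}$. Given $\eta_0$, put $j_n:=j(\eta_{n-1})$ and
$\eta_n:=O_{j_n}^{-1}\eta_{n-1}$. The point with address $j_1j_2\ldots$ maximizes
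$\ip\cdot{\eta_0}$ on $F$. Since $\eta_n\in\mathcal G\eta_0$, this address is eventually periodic,
with period and preperiod at most $|\mathcal G|$. So a finite subset of $F$ has the same support
function as $F$.
\end{proof}

Let $\Xi$ be the finite set of unit vectors orthogonal to an edge of one of the polygons
$O(\conv F)$, $O\in\mathcal G$. Suppose that a unit vector $\xi$ is at distance at least
$\varepsilon$ from $\Xi$. Then $\ip\cdot\xi$ has a unique maximizer $v_w(\xi)$ on each cylinder
$F_w$. It is a vertex of $\conv F_w$, and
\begin{equation}\label{vertex}
\ip{v_w(\xi)-x}{\xi}\ge c_\varepsilon|v_w(\xi)-x|\qquad(x\in F_w).
\end{equation}

\begin{defn}
A \emph{neck} of $F$ is a pair of distinct points $p,q\in F$ such that the open disk with diameter
$[p,q]$ misses $F$. Its \emph{radius} is $\rho:=|p-q|/2$, and its \emph{direction} at $p$ is
$\xi:=(q-p)/2\rho$. We denote by $\cN$ the set of radii of all necks, and by $\cN_0$ the set of
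radii of the necks with direction in $\Xi$.
\end{defn}

Since the disk misses $F$, every neck satisfies
\begin{equation}\label{empty}
\ip{x-p}{\xi}\le|x-p|^2/2\rho\qquad(x\in F).
\end{equation}
Let $2\rho_*$ be the least distance between two of the sets $F_1,\dots,F_J$.

\begin{prop}\label{necks}
\textup{(a)} The set $\cN_0\cap[\rho_0,\infty)$ is finite for every $\rho_0>0$. Every positive
accumulation point of $\cN$ belongs to $\cN_0$.

\textup{(b)} For every $\rho\in(0,\infty)\setminus\cN_0$, there is an integer $\kappa\ge0$ such
that, near $\rho$, the measure $E_F$ has the density
\[
2\kappa\rho\,(t^2-\rho^2)_+^{-1/2}+O(1).
\]
If $\rho\notin\cN$, then $\kappa=0$.

\textup{(c)} We have $E_F([\rho_*,\rho_*+\tau])\ge c\sqrt\tau$ for all small $\tau>0$.
\end{prop}

\begin{proof}
(a) Consider a neck of radius $\rho\ge\rho_0$. Let $w_n$ be the word of length $n$ with
$p\in F_{w_n}$.

Suppose first that $\xi\in\Xi$, and put $\Delta_n:=\max\{\ip{x-p}\xi:x\in F_{w_n}\}$. By
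\eqref{empty}, we have $0\le\Delta_{n+1}\le\Delta_n\le Cr_{w_n}^2$. On the other hand,
\[
\frac{\Delta_n-\Delta_{n+1}}{r_{w_n}}=\max_F\ip\cdot\eta-\max_{F_j}\ip\cdot\eta
\]
for some $j$ and some $\eta\in\Xi$, so this quotient takes finitely many values. It therefore
vanishes for all $n\ge n_0$, where $n_0$ depends only on $\rho_0$. Hence $\Delta_{n_0}=0$, and
$\ip p\xi$ has finitely many possible values. The same is true of $\ip q\xi$, and so of
$2\rho=\ip{q-p}\xi$.

Suppose next that $d(\xi,\Xi)\ge\varepsilon$. By \eqref{vertex} and \eqref{empty}, either
$p=v_{w_n}(\xi)$ or $|p-v_{w_n}(\xi)|\ge2\rho_0c_\varepsilon$. Thus $p=v_{w_n}(\xi)$ for an $n$
depending only on $\varepsilon$ and $\rho_0$. The same applies to $q$, so there are finitely many
such necks.

It follows that along any sequence of distinct necks of radius at least $\rho_0$, the directions
approach $\Xi$. A limit of such necks is a neck, and (a) follows. We also see that only finitely
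many necks have a given radius $\rho\notin\cN_0$.

\medskip
(b) Let $\{p,q\}$ be a neck of radius $\rho$, with midpoint $o$. We have just seen that
$p=v_w(\xi)$ for a small cylinder $F_w$. We combine \eqref{vertex} with the identity
$|x-y|^2-|x-p|^2=|y-p|^2+2\ip{p-y}{x-p}$, and obtain the following property.
\begin{itemize}
\item[$(*)$] If $x$ is near $o$, then $x$ is strictly closer to $p$ than to any other point of $F$
near $p$. The same holds for $q$.
\end{itemize}

Let $e$ be one of the two unit vectors orthogonal to $\xi$. We call the side $e$ of the neck
\emph{blocked} if there is $y\in F$ with $|y-o|=\rho$ and $\ip{y-o}e>0$. In that case, each point
$o+ue$ with $u>0$ is strictly closer to $y$ than to $p$.

If the side is not blocked, then $p$ and $q$ are the only nearest points of $o+ue$ for small
$u>0$. Indeed, any other nearest point $y$ satisfies $\ip{y-o}e\ge0$, because $|y-o|\ge\rho$. As
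$u\to0$, such points could accumulate only at $p$ or $q$, and $(*)$ excludes this.

Let $\kappa$ be the total number of unblocked sides of the necks of radius $\rho$. Choose the sets
$X_n$ in Lemma \ref{corners}(c) so that they contain these necks and one blocking point for each
blocked side. For $t$ slightly larger than $\rho$, exactly $\kappa$ corners of $X_n$ have one of
these necks as their pair of nearest points. Each has weight $\rho/\sqrt{t^2-\rho^2}$.

We claim that the other corners have uniformly bounded weights when $n$ is large and $t$ is near
$\rho$. Otherwise, there is a sequence of such corners with $n\to\infty$, $t\to\rho$ and
$T\to\infty$. Along a subsequence, their pairs of nearest points converge to a neck of radius
$\rho$, and the corners converge to its midpoint. By $(*)$, the pairs are eventually equal to this
neck, which is a contradiction. Part (b) now follows from Lemma \ref{corners}.

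\medskip
(c) Write $F=A\cup B$, where $A$ is one of the sets $F_j$, $B$ is the union of the others, and
$d(A,B)=2\rho_*$. The function $W(t):=|A_t\cap B_t|=V_A+V_B-V_F$ vanishes for $t\le\rho_*$, and
\[
t\,(W'/t)'=E_F-E_A-E_B\le E_F .
\]
Integrating twice gives $W(\rho_*+\tau)\le C\tau E_F([\rho_*,\rho_*+\tau])$. But for
$t=\rho_*+\tau$, the set $A_t\cap B_t$ contains the intersection of two disks of radius $t$ whose
centers are $2\rho_*$ apart. Its area is at least $c\tau^{3/2}$.
\end{proof}

\chapter{Complex dimensions of self-similar sets in the plane}\label{ch3}

\section{Meromorphic extension and a positive numerator}

\begin{prop}\label{numerator}
The function $\zeta_F$ is meromorphic in $\C$, and its poles are roots of $f$. There is a finite
positive measure $\mu$ on $\R$ with compact support such that
\[
s\,\zeta_F(s)-\frac{Z(s)}{f(s)}\quad\text{is entire, where}\quad Z(s):=\int e^{-su}\dd\mu(u).
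\]
This measure has the following two properties.

\textup{(i)} $M(\tau):=\sup_x\mu([x-\tau,x+\tau])\ge c\sqrt\tau$ for all small $\tau>0$.

\textup{(ii)} There are a compact set $\Sigma$ and a finite set $\Sigma_0\subset\Sigma$ containing
all the accumulation points of $\Sigma$, such that near each $x\notin\Sigma_0$ the measure $\mu$
has the density
\[
\sqrt2\,\kappa(x)\,(x-u)_+^{-1/2}+O(1).
\]
Here $\kappa(x)\ge0$ is an integer, and $\kappa(x)=0$ for $x\notin\Sigma$.
\end{prop}

\begin{proof}
For $t\le\rho_*$, we have $V_F(t)=\sum_jr_j^2V_F(t/r_j)$. It follows that $f\tilde\zeta_F$ is
entire. By \eqref{feq}, this proves the first assertion.

Put $\alpha_j:=-\log r_j$ and $u_*:=-\log\rho_*$. Let $\mathsf T_j$ denote translation by
$\alpha_j$. Let $\nu$ be the image of the measure $t^{-1}E_F$ under $u=-\log t$. The identity for
$V_F$ gives $\nu=\sum_j\mathsf T_j\nu$ on $(u_*,\infty)$. Choose
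$u_0\in(u_*,u_*+\min_j\alpha_j)$, and let $\nu_1$ be the restriction of $\nu$ to $(u_0,\infty)$.
Then
\[
\mu:=\nu_1-\sum_j\mathsf T_j\nu_1=\sum_j\mathsf T_j\big(\nu|_{(u_0-\alpha_j,\,u_0]}\big)
\]
is a finite positive measure with compact support.

Take $\delta=e^{-u_0}$. The function $V_F'/t$ is nonincreasing, and hence at most $2V_F/t^2$. So
for $\re s>2$, integration by parts gives
\[
\frac{Z(s)}{f(s)}=\int e^{-su}\dd\nu_1(u)=-\int_{(0,\delta)}t^s\dd\Big(\frac{V_F'}t\Big)
=s\,\zeta_F(s)-\delta^{s-1}V_F'(\delta-).
\]

Property (i) follows from Proposition \ref{necks}(c). Let $\Sigma$ consist of the points $u_0$ and
$u_0+\alpha_j$, together with the points $\alpha_j-\log\rho\in[u_0,u_0+\alpha_j]$ for
$\rho\in\cN$ and $1\le j\le J$. Define $\Sigma_0$ in the same way, with $\cN_0$ in place of $\cN$.
Property (ii) then follows from parts (a) and (b) of Proposition \ref{necks}.
\end{proof}

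Thus a root $\omega$ of $f$ is a complex dimension of $F$ whenever $Z(\omega)\ne0$.

\section{Lattice and nonlattice sets}

Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be a $\Z$-basis of the additive group generated by the
numbers $-\log r_j$. Write $-\log r_j=\ip{k_j}\lambda$, so that the vectors $k_j$ generate $\Z^d$.
The set $F$ is \emph{lattice} if $d=1$, and \emph{nonlattice} if $d\ge2$. It is \emph{generic
nonlattice} if, in addition, $d$ is the number of distinct ratios. We have
\[
f(s)=P(e^{-s\lambda}),\qquad\text{where}\quad P(z):=1-\sum_jz^{k_j}.
\]
Let $P_0$ be an irreducible factor of the Laurent polynomial $P$ over $\C$ that vanishes at
$e^{-D\lambda}$. It is unique up to a unit, since $f'(D)\ne0$. For a Laurent polynomial $Q$, we
define the closed set
\[
R(Q):=\{\sigma\in\R:\ Q(e^{-\sigma\lambda+i\theta})=0\text{ for some }\theta\in\R^d\}.
\]

\begin{theorem}\label{main}
Let $F\subset\R^2$ be a self-similar set satisfying \eqref{hyp}.

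\textup{(a)} If $F$ is lattice, then $\Fr(F)$ is finite, and $F$ has infinitely many complex
dimensions of real part $D$.

\textup{(b)} If $F$ is nonlattice, then for some $\varepsilon>0$,
\[
[D-\varepsilon,D]\subset R(P_0)\subset\overline{\Fr(F)}\subset R(P).
\]

\textup{(c)} If $F$ is generic nonlattice, then $\overline{\Fr(F)}$ is the closure of the set of
real parts of the roots of \eqref{moran}. Explicitly, let $\varrho_1,\dots,\varrho_d$ be the
distinct ratios, with multiplicities $m_1,\dots,m_d$. Then $\sigma\in\overline{\Fr(F)}$ if and
only if none of the numbers $1,m_1\varrho_1^\sigma,\dots,m_d\varrho_d^\sigma$ exceeds the sum of
the others.

In particular, if $r_1>\dots>r_J$ are multiplicatively independent, then
$\overline{\Fr(F)}=[D_l,D]$, where $D_l$ is the real solution of
$r_J^\sigma=1+\sum_{j<J}r_j^\sigma$.
\end{theorem}

Step 2 of the proof is a Poisson formula of cut-and-project type, in the spirit of Meyer
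\cite{Mey}. Related formulas over all the zeros of an exponential polynomial appear in
\cite{LvF} and in the work of Kurasov and Sarnak \cite{KS}. Here we sum only over the zeros that
come from a small piece of the hypersurface $\{P_0=0\}$.

\begin{proof}
(a) The roots of $f$ lie on finitely many vertical lines, and they include the points
$D+2\pi ik/\lambda_1$, $k\in\Z$. Up to a constant factor, the values of $Z$ at these points are the
Fourier coefficients of the $\lambda_1$-periodization of $e^{-Du}\mu$. If only finitely many were
nonzero, $\mu$ would have a bounded density. This contradicts property (i).

\medskip
(b) The last inclusion follows from Proposition \ref{numerator}. We prove the other two in five
steps.

\medskip
\emph{Step 1: A branch of roots.} Every point of $(\C\setminus\{0\})^d$ with moduli
$e^{-\sigma\lambda}$ can be written as $e^{-s\lambda+i\theta}$, with $\re s=\sigma$ and
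$\theta\in\lambda^\perp\subset\R^d$. For $n\in\Z^d$, write
\[
2\pi n=\theta_n+y_n\lambda,\qquad\theta_n\in\lambda^\perp,\quad y_n\in\R .
\]
Suppose that $P(z)=0$ at $z=e^{-s\lambda+i\theta}$. By the triangle inequality, $\re s\le D$.
Equality forces all the $z^{k_j}$ to be positive, so that $z=e^{-D\lambda}$. It can therefore occur
only when $\theta$ belongs to the countable set $\{\theta_n:n\in\Z^d\}$.

Put $\Phi(s,\theta):=P_0(e^{-s\lambda+i\theta})$. The simple root $s=D$ of $\Phi(\cdot,0)$ continues
to a root that depends continuously on small $\theta\in\lambda^\perp$. Its real part is at most
$D$, and it is not identically $D$ because $d\ge2$. Hence $R(P_0)$ contains an interval
$[D-\varepsilon,D]$.

Now let $\sigma_0\in R(P_0)$, and assume for a contradiction that an open interval
$I\ni\sigma_0$ misses $\Fr(F)$. Take a zero $(s_0,\theta^0)$ of $\Phi$ with $\re s_0=\sigma_0$ and
$\theta^0\in\lambda^\perp$. The function $\Phi(\cdot,\theta^0)$ is not identically zero, since the
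$\lambda_i$ are rationally independent.

For complex $\theta$, the map $(s,\theta)\mapsto e^{-s\lambda+i\theta}$ is locally biholomorphic. As
$P_0$ is irreducible, the germ of $\Phi$ at $(s_0,\theta^0)$ has no repeated factor. So the
discriminant of its Weierstrass polynomial in $s$ is a nonzero holomorphic function of $\theta$. It
is therefore nonzero at real points arbitrarily close to $\theta^0$.

By the implicit function theorem, we obtain an open ball $U\subset\lambda^\perp$ and a function
$s(\theta)$, holomorphic in a complex neighborhood of $U$, such that $s(\theta)$ is a simple root
of $\Phi(\cdot,\theta)$. After shrinking $U$, we have $\re s(\theta)\in I\setminus\{D\}$ on $U$. Put
\[
z(\theta):=e^{-s(\theta)\lambda+i\theta}.
\]
If $\theta_n\in U$, then $\omega_n:=s(\theta_n)+iy_n$ satisfies $e^{-\omega_n\lambda}=z(\theta_n)$.
So $\omega_n$ is a root of $f$, and it is nonreal because $\re\omega_n\ne D$. By our assumption, it
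is not a pole of $\zeta_F$. Hence
\begin{equation}\label{vanish}
Z(\omega_n)=0\qquad\text{whenever }\theta_n\in U.
\end{equation}

\medskip
\emph{Step 2: Summation over the roots.} Fix a smooth function $\psi$ with
$\mathbf 1_{[-1,1]}\le\psi\le\mathbf 1_{[-2,2]}$, and let $\hat\psi(y):=\int\psi(v)e^{-iyv}\dd v$.
Let $\chi\in C_c^\infty(U)$, $x\in\R$ and $\tau>0$. For $u$ in the support of $\mu$, consider the
Schwartz function on $\R^d$ given by
\[
K_u(\theta+y\lambda):=\chi(\theta)e^{-s(\theta)u}\,\hat\psi(\tau y)e^{iy(x-u)} .
\]
By \eqref{vanish}, we have $\int K_u(2\pi n)\dd\mu(u)=0$ for every $n\in\Z^d$. The Poisson formula
reads
\[
\sum_nK_u(2\pi n)=(2\pi)^{-d}\sum_k\int_{\R^d}K_u(\xi)e^{i\ip k\xi}\dd\xi .
\]
We carry out the integration in $y$ by Fourier inversion, and then integrate against $\mu$. This
gives
\begin{equation}\label{poisson}
\sum_{k\in\Z^d}\int c_\chi(k,u)\,\psi\Big(\frac{x+\ip k\lambda-u}\tau\Big)\dd\mu(u)=0,
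\end{equation}
where
\[
c_\chi(k,u):=\int_U\chi(\theta)e^{-s(\theta)u+i\ip k\theta}\dd\theta .
\]
When $x$ and $\tau$ are bounded, only the vectors $k$ in a fixed slab $\{|\ip k\lambda|\le C\}$
contribute to \eqref{poisson}. In such a slab, $c_\chi(k,u)$ decays faster than any power of $|k|$,
uniformly for bounded $u$.

\medskip
\emph{Step 3: Passage to the strongest singularities.} Choose $\tau_n\to0$ and points $x_n$ with
$\mu([x_n-\tau_n,x_n+\tau_n])\ge M(\tau_n)/2$. After passing to a subsequence, we may assume that
$x_n\to x$ and that the limit
\[
b(k):=\lim_{n\to\infty}\frac1{M(\tau_n)}\int\psi\Big(\frac{x_n+\ip k\lambda-u}{\tau_n}\Big)\dd\mu(u)
\]
exists for every $k\in\Z^d$. We have $0\le b\le2$ and $b(0)\ge1/2$, and $b$ is supported in a slab.

Divide \eqref{poisson} by $M(\tau_n)$ and use dominated convergence. After absorbing the factor
$e^{-s(\theta)x}$ into $\chi$, we obtain
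\begin{equation}\label{gap}
\sum_{k\in\Z^d}b(k)\int_U\chi(\theta)z(\theta)^k\dd\theta=0\qquad\text{for all }\chi\in C_c^\infty(U).
\end{equation}
Every translate $b(\cdot+k')$ also satisfies \eqref{gap}, as we see by replacing $\chi$ with
$\chi z^{-k'}$. Moreover, \eqref{gap} is preserved under pointwise limits of uniformly bounded
functions supported in a common slab.

\medskip
\emph{Step 4: Reduction to finite support.} By property (i), we may also assume that
\[
B:=\lim_{n\to\infty}\frac{\sqrt2}{M(\tau_n)}\int_0^\infty\psi\Big(\frac{x_n-x+v}{\tau_n}\Big)v^{-1/2}\dd v
\]
exists and is finite. Since $\tau_n/M(\tau_n)\to0$, property (ii) gives
\begin{equation}\label{quant}
b(k)=B\,\kappa(x+\ip k\lambda)\qquad\text{if }x+\ip k\lambda\notin\Sigma_0 .
\end{equation}
The map $k\mapsto\ip k\lambda$ is injective, so \eqref{quant} holds for all but finitely many $k$.

Suppose that $b$ has infinite support. Since $\kappa$ takes integer values, we then have $B>0$, and
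there are distinct vectors $k^{(n)}$ with $b(k^{(n)})\ge B$. Along a subsequence,
$x+\ip{k^{(n)}}\lambda$ converges to some $x'$, and $b(\cdot+k^{(n)})$ converges pointwise to some
$b'$. This function satisfies \eqref{gap}, and $b'(0)\ge B$.

If $b'(k)>0$, then the distinct points $x+\ip{k+k^{(n)}}\lambda$ lie in $\Sigma$ for all large $n$.
Their limit $x'+\ip k\lambda$ therefore lies in the finite set $\Sigma_0$. Hence $b'$ has finite
support. Replacing $b$ by $b'$ if necessary, we have a nonzero, nonnegative and finitely supported
solution of \eqref{gap}.

\medskip
\emph{Step 5: Conclusion.} By \eqref{gap}, the Laurent polynomial $Q(z):=\sum_kb(k)z^k$ vanishes at
$z(\theta)$ for all $\theta\in U$. By analyticity, it also vanishes there for nearby complex
$\theta$. These points fill an open subset of the irreducible hypersurface $\{P_0=0\}$. So $P_0$
divides $Q$, and $Q(e^{-D\lambda})=0$. This is impossible, since $Q\ne0$ has nonnegative
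coefficients. The contradiction proves (b).

\medskip
(c) Take $\lambda_i=-\log\varrho_i$. Then $P=1-\sum_im_iz_i$ is irreducible, so
$\overline{\Fr(F)}=R(P)$ by (b). The set of real parts of the roots of $f$ lies between $\Fr(F)$
and $R(P)$, so it has the same closure. Complex numbers with prescribed moduli can sum to zero
exactly when no modulus exceeds the sum of the others. This gives the description of $R(P)$. If all
the $m_i$ equal $1$, the largest modulus is $1$ for $\sigma\ge0$ and $r_J^\sigma$ for $\sigma\le0$.
The last assertion follows.
\end{proof}

\section{The Cantor dust}

For the Cantor dust, part (a) of Theorem \ref{main} can be made complete.

\begin{theorem}\label{dust}
Let $A$ be the Cartesian square of the ternary Cantor set, and let $D=\log_34$. Every point of
$D+\frac{2\pi i}{\log3}\Z$ is a simple pole of $\zeta_A$. The same holds for the relative zeta
function $\zeta_{A,\Omega}(s):=\int_\Omega d(x,A)^{s-2}\dd x$, where $\Omega=(0,1)^2$.
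\end{theorem}

\begin{proof}
Since $|A_t\setminus\Omega|=O(t)$, the two functions differ by a function that is holomorphic for
$\re s>1$. Let $h_i$ run over the half-lengths of the gaps of the Cantor set. Then
\[
\zeta_{A,\Omega}(s)=4\sum_{i,j}\int_0^{h_i}\!\!\int_0^{h_j}(x^2+y^2)^{s/2-1}\dd y\dd x .
\]
We apply the divergence theorem on each rectangle and obtain
\[
s\,\zeta_{A,\Omega}(s)=8\sum_ih_i^s\int_0^\infty(1+\rho^2)^{s/2-1}\,\#\{j:h_j>h_i\rho\}\dd\rho .
\]
There are $2^{g-1}$ gaps with $h_i=3^{-g}/2$. For each of them, the counting factor equals
$(2^{g-1}n(\rho)-1)_+$, where $n(\rho):=2^{-\lfloor\log_3\rho\rfloor}$.

Replacing this factor by $2^{g-1}n(\rho)$ changes it by at most $C\min\{1,(3^g/\rho)^{D/2}\}$. The
contribution of generation $g$ then changes by $O((2/3)^g)$, locally uniformly in the strip
$1<\re s<1+D/2$. So in this strip, $s\,\zeta_{A,\Omega}(s)$ differs by a holomorphic function from
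\[
\frac{2^{3-s}I(s)}{3^s-4},\qquad\text{where}\quad I(s):=\int_0^\infty(1+\rho^2)^{s/2-1}n(\rho)\dd\rho .
\]
Clearly $I(D)>0$. By conjugation, it remains to show that $I(D+i\tau)\ne0$ for
$\tau=2\pi k/\log3$ with $k\ge1$.

Substitute $1+\rho^2=e^{2x}$. Then $I(D+i\tau)=\int_0^\infty e^{i\tau x}K(x)\dd x$, where
\[
K:=n(\rho)u(\rho),\qquad u(\rho):=(1+\rho^2)^{D/2}/\rho .
\]
Let $M_+$ be the total increasing variation of $K$, and put $x_1:=\pi/2\tau=(\log3)/4k$. The
function $1-\cos\tau x$ takes values in $[0,2]$ and is at least $1$ on $[x_1,3x_1]$. Integration by
parts therefore gives
\begin{equation}\label{sine}
\tau\im I(D+i\tau)=\int_0^\infty(1-\cos\tau x)\dd(-K)\ge K(x_1)-K(3x_1)-2M_+ .
\end{equation}

The function $n$ is nonincreasing, and $u'=(1+\rho^2)^{D/2-1}(D-1-\rho^{-2})$. Thus $u'<0$ for
$\rho\le1.95$, $u'<0.09$ on $[1.95,3]$, and $u'\le(\rho^{D-1})'$ everywhere. Since $3^{D-1}=4/3$,
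\[
M_+<0.1+\frac13\sum_{j\ge1}\Big(\frac23\Big)^j<0.77 .
\]

For $k=1$, direct evaluation gives $K(x_1)>3.3$ and $K(3x_1)<1.4$. For $k=2$, it gives
$K(x_1)>4.2$ and $K(3x_1)<1.5$. For $k\ge3$, we have $K(x_1)\ge K(\frac1{12}\log3)>5$. Moreover,
$\rho(3x)^2\ge3e^{2x}\rho(x)^2$, so that in this case
\[
K(3x_1)/K(x_1)\le e^{(2D-1)x_1}/\sqrt3<2/3 .
\]
In every case $K(x_1)-K(3x_1)>1.6$, and the right-hand side of \eqref{sine} is positive.
\end{proof}

\chapter{Complex dimensions of devil's staircases}\label{ch4}

\section{A tube formula for staircases}

\begin{defn}
Let $0<D<1$. Let $\mathfrak m$ be a probability measure on $\R$ whose support has convex hull
$[0,1]$. Assume that $c\varepsilon^D\le\mathfrak m((x-\varepsilon,x+\varepsilon))\le C\varepsilon^D$
for all $x$ in the support and all $\varepsilon\in(0,1]$. We call the curve
\[
\Gamma:=\{(x,\mathfrak m([0,x])):0\le x\le1\}
\]
a \emph{$D$-regular staircase}. Its \emph{steps} are its maximal horizontal segments. Their lengths
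$w_1\ge w_2\ge\cdots$ sum to $1$ and form a fractal string $\cL$, with geometric zeta function
$\zeta_\cL(s):=\sum_jw_j^s$.
\end{defn}

Throughout this chapter, we put
\[
\beta:=1/D,\qquad\sigma_*:=1+D-\beta<D .
\]
Let $y_j$ be the height of the $j$-th step. The lower bound on $\mathfrak m$, applied at an endpoint
of a step, gives
\begin{equation}\label{sep}
|y_i-y_j|\ge c_0\min\{w_i,w_j\}^D\quad(i\ne j),\qquad\min\{y_j,1-y_j\}\ge c_0w_j^D .
\end{equation}

\begin{lemma}\label{count}
Let $p>D$. Consider the steps whose heights lie in a given interval of length $v$, and let $j$ be
the least of their indices. The remaining steps in this interval satisfy
\[
\sum_{i\ne j}w_i^p\le C_p\min\{v\,w_j^{p-D},\,v^{p\beta}\}.
\]
Moreover, $\#\{j:w_j\ge\varepsilon\}\le C\varepsilon^{-D}$ and
$\sum_{w_j\le\varepsilon}w_j^p\le C_p\varepsilon^{p-D}$.
\end{lemma}

\begin{proof}
By \eqref{sep}, at most $v\varepsilon^{-D}/c_0$ of the remaining steps have length at least
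$\varepsilon$. Each of them has length at most $\min\{w_j,(v/c_0)^\beta\}$. Now sum over dyadic
ranges of lengths. The last two bounds follow in the same way.
\end{proof}

For $t>0$ and $0\le v\le t$, put $\gamma(v):=t-\sqrt{t^2-v^2}$. Then $\gamma(v)\ge v^2/2t$ and
$\gamma'(v)\ge v/t$. We define
\[
\ell(w,t):=\begin{cases}\sqrt{2tw-w^2},&w\le t,\\ t,&w\ge t,\end{cases}\qquad
\varphi(w,t):=\int_0^t(w-\gamma(v))_+\dd v=\int_0^w\ell(x,t)\dd x .
\]
We abbreviate $\ell_j:=\ell(w_j,t)$. This number is comparable to $\min\{t,\sqrt{tw_j}\}$. It
measures the range of heights over which the $j$-th step widens $\Gamma_t$. We also put
\[
g_j^-(v):=\sum_{0<y_j-y_i<v}w_i,\qquad g_j^+(v):=\sum_{0<y_i-y_j\le v}w_i,\qquad
G_j^\pm(\ell):=\int_0^\ell g_j^\pm(v)\dd v .
\]

Let $\Lambda$ be a large constant. Set $w_*:=\Lambda t^{1/(2D-1)}$ if $D>1/2$, and $w_*:=0$ if
$D\le1/2$. We call the $j$-th step \emph{long} if $w_j>w_*$.

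\begin{prop}\label{tube}
There is $\eta>0$ such that, as $t\to0^+$,
\begin{equation}\label{tubeeq}
V_\Gamma(t)=2t+\pi t^2+2\sum_j\varphi(w_j,t)
+\sum_{j\ \mathrm{long}}\big(G_j^-(\ell_j)+G_j^+(\ell_j)\big)+O(t^{2-\sigma_*+\eta}).
\end{equation}
The sum over the long steps is $O(t^{2-\sigma_*})$.
\end{prop}

\begin{proof}
\emph{Step 1: Preliminary estimates.} For long steps, $tw_j^{1-2D}$ is uniformly small when
$\Lambda$ is large and $t$ is small. Hence so is $\ell_j/w_j^D$. Given a constant $C_1\ge1$, we may
therefore assume that $C_1\ell_j<c_0w_j^D$ for every long step. By \eqref{sep}, all the other steps
within height $C_1\ell_j$ of $y_j$ are then shorter than the $j$-th. So Lemma \ref{count} gives
\begin{equation}\label{gpm}
g_j^\pm(v)\le Cv^\beta\qquad(v\le C_1\ell_j).
\end{equation}

Dyadic summation with Lemma \ref{count} also gives
\begin{align}
\sum_j\ell_j^p&\le Ct^{p-D}&&(p>2D),\label{sum1}\\
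\sum_{j\ \mathrm{long}}\ell_j^p&\le C\big(t^{p-D}+w_*^{D(p-1)}\big)\log(1/t)&&(p>1).\label{sum2}
\end{align}
In \eqref{sum2}, we have used that $tw_*$ is a constant multiple of $w_*^{2D}$. The last assertion of
the proposition follows from \eqref{gpm} and \eqref{sum1}, since $1+\beta>2D$ and
$2-\sigma_*=1+\beta-D$.

\medskip
\emph{Step 2: Horizontal slices.} Put $g(y):=\sum_{y_j\le y}w_j$. Every horizontal slice of
$\Gamma_t$ is an interval, because $\Gamma$ is a monotone curve. For $y\in[0,1]$, the right endpoint
of the slice is $g(y)+t+e(y)$, where
\begin{equation}\label{excess}
e(y):=\sup_{0\le v<t}\big[g(y+v)-g(y)-\gamma(v)\big].
\end{equation}
The left endpoint is $g(y-)-t-\tilde e(y)$, where $\tilde e$ is defined symmetrically.

By \eqref{sep} and Lemma \ref{count}, both $g(t)$ and $1-g(1-t)$ are $O(t^\beta)$. So the slices with
$y\notin[0,1]$ contribute $\pi t^2+O(t^{1+\beta})$. Hence
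\[
V_\Gamma(t)=2t+\pi t^2+\int_0^1(e+\tilde e)\dd y+O(t^{1+\beta}).
\]
We treat $e$. The argument for $\tilde e$ is the same, with $G_j^+$ in place of $G_j^-$.

\medskip
\emph{Step 3: Separation of the steps.} Consider those $v<t$ for which $j$ is the least index of a
step with height in $(y,y+v]$. Let $e_j(y)$ be the supremum of $0$ and of the brackets in
\eqref{excess} over these $v$. Then $e=\sup_je_j$. By Lemma \ref{count}, each such bracket is at
most
\begin{equation}\label{bracket}
w_j+Cvw_j^{1-D}-v^2/2t .
\end{equation}
If the step is not long, this is at most $w_j+Ctw_j^{2-2D}\le Cw_*$.

Suppose that the step is long and that \eqref{bracket} is positive. If $v\ge w_j^D$, we obtain
$w_j^D\le v\le Ctw_j^{1-D}$, which is impossible since $tw_j^{1-2D}$ is small. So $v<w_j^D$. It
follows that $e_j\le Cw_j$ and $v\le C_1\ell_j$, with $C_1$ independent of $\Lambda$. We use this
$C_1$ in Step 1. In particular, $e_j$ vanishes outside $[y_j-C_1\ell_j,y_j]\subset[0,1]$.

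If the intervals of two long steps $i>j$ meet, then $|y_i-y_j|\le C_1\ell_j$. Also,
$\int e_i\dd y\le Ct^{1/2}w_i^{3/2}$. Lemma \ref{count} with $p=3/2$ now gives
\[
\int_0^1e\dd y=\sum_{j\ \mathrm{long}}\int e_j\dd y
+O\Big(w_*+t^{1/2}\sum_{j\ \mathrm{long}}\ell_j^{3\beta/2}\Big).
\]

\medskip
\emph{Step 4: One long step.} Write $y=y_j-u$ and $v=u+v'$. We need only consider $u>0$ and $v'\ge0$
with $u+v'\le\min\{t,C_1\ell_j\}$. In this range, $j$ is automatically the least index, and the
bracket equals
\[
w_j+g_j^-(u)+g_j^+(v')-\gamma(u+v').
\]
We have $g_j^+(v')-\gamma(u+v')+\gamma(u)\le Cv'^\beta-uv'/t$. So $e_j(y)$ exceeds
\[
\big(w_j+g_j^-(u)-\gamma(u)\big)_+
\]
by at most $C\ell_j^\beta$, and the two are equal unless $u\le Ct\ell_j^{\beta-1}$.

The integral of the last displayed function over $0<u<\ell_j$ is $\varphi(w_j,t)+G_j^-(\ell_j)$. For
$u>\ell_j$, we have $\gamma(u)-w_j\ge\ell_j(u-\ell_j)/t$. There the function is at most
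$C\ell_j^\beta$, and it vanishes unless $u-\ell_j\le Ct\ell_j^{\beta-1}$. Therefore
\[
\int e_j\dd y=\varphi(w_j,t)+G_j^-(\ell_j)+O(t\ell_j^{2\beta-1}).
\]

\medskip
\emph{Step 5: The error term.} The sum of $\varphi(w_j,t)$ over the steps that are not long is at
most $Ct^{1/2}w_*^{3/2-D}\le Cw_*$. By \eqref{sum2}, all the errors together are at most
\[
C\big(t^{1+\beta}+t^{2\beta-D}+t^{(1+3\beta)/2-D}+w_*\big)\log(1/t).
\]
The first three exponents exceed $1+\beta-D$. For $D>1/2$, so does the exponent $1/(2D-1)$ of $w_*$,
since that inequality is equivalent to $(1-D)^2(2D+1)>0$.
\end{proof}

\section{Meromorphic extensions of the zeta functions of staircases}

For $\re s<3/2$, we define
\[
H(s):=\int_0^1x^{1/2-s}\,\frac{1-x}{\sqrt{2-x}}\dd x .
\]

\begin{theorem}\label{transfer}
Let $\Gamma$ be a $D$-regular staircase. Then the function
\[
\tilde\zeta_\Gamma(s)-\frac2{s-1}-\frac\pi s-\frac{2H(s)}{s(s-1)}\,\zeta_\cL(s)
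\]
extends holomorphically from $\{1<\re s<3/2\}$ to $\{\sigma_*<\re s<3/2\}$. Moreover, $H$ has no
zeros in $\{\re s<3/2\}$.

Consequently, within $\{\re s>\sigma_*\}$, the functions $\zeta_\Gamma$ and $\zeta_\cL$ continue
meromorphically to the same domains. Apart from $0$ and $1$, they have the same poles there, with the
same multiplicities.
\end{theorem}

\begin{proof}
Let $1<\re s<3/2$. We use $\varphi(w,t)=t^2\varphi(w/t,1)$ and integrate by parts twice:
\[
\int_0^\infty t^{s-3}\varphi(w,t)\dd t=w^s\int_0^\infty x^{-s-1}\varphi(x,1)\dd x
=\frac{w^s}{s(s-1)}\int_0^1x^{1-s}\,\partial_x\ell(x,1)\dd x .
\]
The last integral is $H(s)$. Since $\sum_j\varphi(w_j,t)\le C\sqrt t$, the part of the Mellin
transform of this sum over $(\delta,\infty)$ is holomorphic for $\re s<3/2$. The first assertion now
follows from Proposition \ref{tube}.

Another integration by parts, followed by the substitution $x=e^{-u}$, gives
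\[
\Big(\frac32-s\Big)H(s)=\int_0^\infty e^{-(3/2-s)u}\,k(e^{-u})\dd u,\qquad
k(x):=\frac{x(3-x)}{2(2-x)^{3/2}} .
\]
The function $k$ is positive and increasing on $(0,1]$. So the right-hand side has the form
$\int_0^\infty e^{iu\im s}L(u)\dd u$, where $L$ is positive, integrable and strictly decreasing. This
integral is positive if $\im s=0$. Otherwise its imaginary part is nonzero, being an alternating
series with strictly decreasing terms.
\end{proof}

\section{The natural boundary}

Let $m\ge2$ be an integer, and let $0<a<1/m$. The generalized Cantor set $C^{(m,a)}$ of
\cite[\S2.6]{RFD} is generated by $m$ equally spaced intervals of length $a$ in $[0,1]$. We denote by
$\Gamma^{(m,a)}$ the staircase of its natural measure, which gives the weight $1/m$ to each of these
intervals. It is $D$-regular with $D=\log m/\log(1/a)$.

\begin{theorem}\label{boundary}
Let $\Gamma=\Gamma^{(m,a)}$ and $\mathbf p:=2\pi/\log(1/a)$.

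\textup{(a)} The function $\zeta_\Gamma$ is meromorphic in $\{\re s>\sigma_*\}$. Its poles there are
$1$, all the points of $D+i\mathbf p\Z$, and, if $\sigma_*<0$, the point $0$. They are all simple.

\textup{(b)} If $D$ is irrational, then the line $\{\re s=\sigma_*\}$ is a natural boundary. That is,
$\zeta_\Gamma$ has no meromorphic continuation to a neighborhood of any point of this line.

\textup{(c)} If $D$ is rational, then $\zeta_\Gamma$ is meromorphic in a larger half-plane and has a
pole at $\sigma_*$.
\end{theorem}

The Fourier computation in Step 1 below is of a kind that is familiar from the theory of digital sums
\cite{FGKPT}.

\begin{proof}
Put $w_0:=(1-ma)/((m-1)a)$. The steps of generation $k\ge1$ have length $w_0a^k$. Their heights are
the numbers $n/m^k\in(0,1)$ with $m\nmid n$. Hence
\[
\zeta_\cL(s)=\frac{(m-1)(aw_0)^s}{1-ma^s}.
\]
Part (a) follows from Theorem \ref{transfer}. Indeed, the residue of $\tilde\zeta_\Gamma$ at $1$ is
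$2+2H(1)>0$. If $\sigma_*<0$, its residue at $0$ is $\pi+2H(0)>0$. We prove (b) and (c) in four
steps.

\medskip
\emph{Step 1: A second period.} For $\ell>0$, put
\[
G(\ell):=w_0\sum_{k\in\Z}a^k\sum_{n\ge1,\ m\nmid n}(\ell-nm^{-k})_+ .
\]
A long step of generation $k$ has $\ell_j<m^{-k}$, since $w_j^D$ is a constant multiple of $m^{-k}$.
The description of the heights then shows that $G_j^\pm(\ell_j)=G(\ell_j)$.

The function $G$ is positive and continuous, and $G(m\ell)=m^{1+\beta}G(\ell)$. By Lemma \ref{count},
the sum of $G(\ell_j)$ over the steps that are not long is $O(w_*)$. So we may replace the sum over
the long steps in \eqref{tubeeq} by
\[
Y(t):=2\sum_jG(\ell(w_j,t)).
\]

For $\nu\in\Z$, let $z_\nu:=1+\beta+2\pi i\nu/\log m$. The function $\ell^{-1-\beta}G(\ell)$ is
periodic in $\log\ell$. Unfolding the sum over $k$, we find that its Fourier coefficients are
\[
q_\nu=\frac{w_0}{\log m}\sum_{m\nmid n}\int_n^\infty(\ell-n)\ell^{-z_\nu-1}\dd\ell
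=\frac{w_0(1-a)}{\log m}\cdot\frac{\zeta(z_\nu-1)}{z_\nu(z_\nu-1)},
\]
where $\zeta$ is the Riemann zeta function. Since $\re(z_\nu-1)=\beta>1$, every $q_\nu$ is nonzero,
and $\sum_\nu|q_\nu|<\infty$. Thus $G(\ell)=\sum_\nu q_\nu\ell^{z_\nu}$.

\medskip
\emph{Step 2: The Mellin transform of $Y$.} The strip $\mathcal S:=\{1-\beta<\re s<(3-\beta)/2\}$
contains the line $\{\re s=\sigma_*\}$. The functions
\[
J_\nu(s):=\int_0^\infty t^{s-3}\ell(1,t)^{z_\nu}\dd t
\]
are holomorphic in $\mathcal S$ and locally bounded, uniformly in $\nu$. For $s\in\mathcal S$ with
$\re s>\sigma_*$, absolute convergence and the identity $\ell(w,t)=w\,\ell(1,t/w)$ give
\begin{equation}\label{Psi}
\Psi(s):=\int_0^\infty t^{s-3}Y(t)\dd t=2\sum_{\nu\in\Z}q_\nu J_\nu(s)\,\zeta_\cL(s-2+z_\nu).
\end{equation}
Since $Y(t)\le Ct^{(1+\beta)/2}$, the part of this integral over $(\delta,\infty)$ is holomorphic in
$\mathcal S$. By Proposition \ref{tube}, the difference $\tilde\zeta_\Gamma-\Psi$ therefore extends
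meromorphically to a vertical strip around $\{\re s=\sigma_*\}$. Its only possible pole on that line
is $0$.

The poles of $\zeta_\cL(s-2+z_\nu)$ are simple, and they lie at the points
\[
s_{k,\nu}:=\sigma_*+\frac{2\pi i}{\log m}(kD-\nu),\qquad k\in\Z .
\]

\medskip
\emph{Step 3: Nonvanishing of $J_\nu$.} The substitution $x=\log\ell(1,t)$ gives
\[
J_\nu(s)=\int_\R e^{z_\nu x}A_s(x)\dd x,\qquad
A_s(x):=\begin{cases}e^{(s-2)x},&x\le0,\\ e^{(s-1)x}(\cosh x)^{s-3},&x\ge0.\end{cases}
\]
The function $A_s$ is continuous, and its derivative jumps by $1$ at $x=0$. Integrating by parts twice
on each half-line, we obtain
\[
z_\nu^2J_\nu(s)=1+\int_{\R\setminus\{0\}}e^{z_\nu x}A_s''(x)\dd x .
\]
The map $s\mapsto e^{(1+\beta)x}A_s''$ is continuous from $\mathcal S$ to $L^1(\R)$. By the
Riemann--Lebesgue lemma, $z_\nu^2J_\nu(s)\to1$ as $|\nu|\to\infty$, uniformly on compact subsets of
$\mathcal S$.

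\medskip
\emph{Step 4: Conclusion.} Let $D$ be irrational. Then the points $s_{k,\nu}$ are pairwise distinct.
Every segment of the line $\{\re s=\sigma_*\}$ contains such points with $|\nu|$ arbitrarily large.

The quantity $\varepsilon\,\zeta_\cL(D+\varepsilon+iy)$ is bounded for $0<\varepsilon\le1$ and
$y\in\R$. So dominated convergence in \eqref{Psi} gives
\[
\lim_{\varepsilon\to0^+}\varepsilon\,\Psi(s_{k,\nu}+\varepsilon)
=2q_\nu J_\nu(s_{k,\nu})\operatorname{res}(\zeta_\cL,D+i\mathbf pk).
\]
By Steps 1 and 3, this limit is nonzero at a dense set of points of the line. A meromorphic
continuation would have a pole at each of these points in its domain. This is impossible, and (b)
follows.

Let $D$ be rational. Then only finitely many different functions $\zeta_\cL(s-2+z_\nu)$ occur in
\eqref{Psi}, so $\Psi$ is meromorphic in $\mathcal S$. The steps with $w_j\ge t$ show that
$Y(t)\ge ct^{2-\sigma_*}$ for small $t$. Hence $\Psi(s)\to\infty$ as $s\downarrow\sigma_*$. Finally,
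$\sigma_*\ne0$, because $D^2+D=1$ has no rational solution. This proves (c).
\end{proof}

The classical devil's staircase is $\Gamma^{(2,1/3)}$, and $\log_32$ is irrational.

\begin{cor}\label{devil}
The distance zeta function of the devil's staircase is meromorphic in the half-plane
\[
\re s>1+\log_32-\log_23=0.0459\ldots,
\]
and the edge of this half-plane is a natural boundary. Its poles are simple, and they form the set
\[
\{1\}\cup\Big(\log_32+\frac{2\pi i}{\log3}\Z\Big).
\]
\end{cor}

\chapter{Fractality and open problems}\label{ch5}

Corollary \ref{devil} shows that the devil's staircase is fractal in the sense of complex dimensions.
In the terminology of \cite{RFD}, it is strictly subcritically fractal, in the single dimension
$\log_32$. Its poles are exactly those predicted in \cite{LvF}. The additional point $0$ in
conjecture (III) lies just beyond the natural boundary.

The staircase is also hyperfractal. The reason can be read off from \eqref{Psi}: the horizontal
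scaling by $1/3$ and the vertical scaling by $1/2$ contribute incommensurable periods to the same
term of the tube formula.

We have not proved conjecture (I) in full. Theorem \ref{main} is limited to the plane and to the
hypotheses \eqref{hyp}. Strong separation gives a numerator $Z$ that is entire. The finiteness of the
rotation group is used only to control the radii of the necks, in Proposition \ref{necks}. When $P$
is reducible, we also do not know whether its factors other than $P_0$ always contribute complex
dimensions. Touching pieces, infinite rotation groups and higher dimensions remain open.

\backmatter

\end{document}
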